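\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Abf}{\mathbf{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Dbcoh}{\operatorname{D^b_{coh}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\Ch}{Ch}
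\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{namedtheorem}{}
\numberwithin{equation}{section}

\title{Existence and vanishing of branes on generalized complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when the derived category $\D(\Jcal)$ of a generalized complex torus has non-zero objects. On a four-torus we show that it contains a simple object if and only if $\Jcal$ has a non-zero Hodge class of non-negative Mukai square. In every dimension at least four we show that $\D(\Jcal)=0$ for very general $\Jcal$, and that non-vanishing depends only on the rational Witt class of $\Jcal$. We deduce that the noncommutative homological mirror symmetry conjecture of Antweiler, Cort\'es, Holstein, R\"oser and Witte is false. There are $B$-symplectic four-tori with no homologically essential Lagrangian and no space-filling brane whose derived category contains an object with the self-extensions of a surface of genus two.
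\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kontsevich's \emph{homological mirror symmetry} \cite{Kon} compares the Fukaya category of a symplectic manifold with coherent sheaves on a complex manifold. Tori have long been used to find out which objects the symplectic side must contain. Fukaya treated affine Lagrangians \cite{Fuk}. Kapustin and Orlov then found charges on the mirror which no Lagrangian carries, and introduced \emph{coisotropic branes} to account for them \cite{KO}.

Symplectic and complex structures are both instances of \emph{generalized complex (GC) structures} \cite{Gua}. Antweiler, Cort\'es, Holstein, R\"oser and Witte \cite{ACHRW}, building on work of Antweiler and Block \cite{AB}, have attached a dg-category $\D(\Jcal)$ to every translation invariant GC structure $\Jcal$ on a torus. It recovers coherent sheaves in the complex case and is invariant under T-duality. Their \emph{noncommutative homological mirror symmetry conjecture} \cite[\S 8.1]{ACHRW} says that for a symplectic torus with a $B$-field, $\D(\Jcal)$ is the category $\Fuk'$ built from affine Lagrangians and coisotropic branes.

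The category $\D(\Jcal)$ consists of modules over a \emph{curved} algebra. Such an algebra is not a module over itself, so the construction does not supply a single non-zero object. The objects exhibited in \cite{ACHRW} all live on tori carrying an affine brane, that is, on T-duals of complex tori with a gerbe. In this paper we ask what happens on the remaining tori, which are those where $\D(\Jcal)$ could be something new.

In real dimension four a GC structure of even cotype defines a Hodge structure on the Mukai lattice $H^{ev}(T^4,\ZZ)$, see Section \ref{sec:spinors}. (The case of odd cotype reduces to this one by definition.) Call an object $E$ \emph{simple} if $\Ext^0(E,E)=\CC$ and $\Ext^k(E,E)=0$ for $k<0$. Our main result determines exactly when there is one.

\begin{namedtheorem}[Theorem \ref{thm:main}]
Let $\Jcal$ be a GC structure of even cotype on a four-torus. Then $\D(\Jcal)$ contains a simple object if and only if $\Jcal$ has a Hodge class $v\neq 0$ with $v^2\geq 0$. For every primitive such $v$ there is a simple object $E$ with $\dim\Ext^1(E,E)=v^2+2$.
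\end{namedtheorem}

No algebraicity or genericity is assumed, and $\Jcal$ need not be close to a complex structure. Affine branes correspond to $v^2=0$. A class with $v^2>0$ can be the only Hodge class up to multiples, and this produces counterexamples to the conjecture.

\begin{namedtheorem}[Theorem \ref{thm:counter}]
Let $\omega$ be an invariant symplectic form on $T^4$ whose six periods are linearly independent over $\QQ$. Let $k\geq1$ be an integer and let $B$ be an invariant $2$-form with
\[ B\wedge\omega=0,\qquad \int B^2=\int\omega^2+2k. \]
Then every closed oriented Lagrangian is null-homologous and there is no space-filling brane. However, $\D(\Jcal_{\omega+\ii B})$ contains an object whose self-extensions have dimensions $1,\,2k+2,\,1$. In particular the noncommutative homological mirror symmetry conjecture is false.
\end{namedtheorem}

Thus, if $\D(\Jcal)$ is the category of A-branes, the list of Kapustin and Orlov is incomplete. In every dimension $2n\geq4$, the $B$-symplectic tori with no affine brane and with $\D(\Jcal)\neq0$ are in fact dense (Corollary \ref{cor:dense}). They are nevertheless exceptional:

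\begin{namedtheorem}[Corollary \ref{cor:general}]
On a torus of dimension $2n\geq 4$ we have $\D(\Jcal)=0$ for a very general GC structure $\Jcal$, and $\D(\Jcal_\omega)=0$ for a very general symplectic form $\omega$.
\end{namedtheorem}

This confirms, for very general tori, the vanishing anticipated in \cite[\S8.1]{ACHRW}. It follows from a Hodge-theoretic criterion, Theorem \ref{thm:vanishing}. We also show that non-vanishing of $\D(\Jcal)$ is invariant under $O(2n,2n;\QQ)$, and more generally under Witt equivalence of tori of different dimensions (Theorem \ref{thm:witt}).

Two questions are left open. We do not know whether a non-zero $\D(\Jcal)$ always contains a simple object, and we have no necessary and sufficient criterion in dimension six or more.

The proofs go as follows. The complex torus $\TT_\Jcal$ defined by $\Jcal$ acts on the objects of $\D(\Jcal)$. A non-zero object $E$ gives an object $E\boxtimes E^\vee$, which T-duality turns into a complex of ordinary sheaves on $\TT_\Jcal$. The dimension of its twisted self-extensions is essentially a product of two functions. When $\TT_\Jcal$ has few sheaves, in the sense of Voisin, no complex has this property, and vanishing follows. For existence we prove that a simple object on a four-torus deforms, analytically and in all GC directions, as long as its Mukai vector stays Hodge. Ratner theory then moves any $\Jcal$ with a Hodge class of positive square arbitrarily close to an abelian surface by integral T-dualities. The necessity in Theorem \ref{thm:main} combines the deformation and vanishing theorems.

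\subsection{Relation to other work}
For abelian surfaces Theorem \ref{thm:main} is due to Mukai \cite{Muk} and Yoshioka \cite{Yos}, and we use Yoshioka's theorem. The principle that the trace detects obstructions to deforming a simple object goes back to \cite{Muk}. See \cite{Tod} for first order noncommutative deformations and \cite{Per} for semiregularity in smooth proper families of categories. Algebraic families of noncommutative abelian surfaces have been obtained from Kummer surfaces, see \cite[Example 3.20]{Ptu}. Those constructions are algebraic or infinitesimal, whereas we need all the analytic categories $\D(\Jcal)$, including the unpolarized ones.

The passage from $E$ to a complex on $\TT_\Jcal$ is modelled on Polishchuk's work \cite{Pol} and on Markman's \cite{Mar}, where the $\Spin(7)$-invariant class of Section \ref{sec:general} also plays a central role. Our description of sheaves on $\TT_\Jcal$ is Voisin's \cite{Voi}. The use of orbit closures to spread an open property over a period domain is an idea of Verbitsky \cite{Ver}.

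Modules with constant curvature over noncommutative tori, which correspond to pure spinors, were studied in \cite{Rie,AS}. The objects of Theorem \ref{thm:counter} have charges which are not pure. They may be viewed as compact, holomorphic relatives of the rank one instantons of Nekrasov and Schwarz \cite{NS}.

\subsection{Organization of the paper}
Section \ref{sec:review} collects what we need about $\D(\Jcal)$, spinors and Chern characters. Section \ref{sec:rational} proves rational invariance and Witt invariance. Section \ref{sec:vanishing} contains the vanishing theorem and Section \ref{sec:deform} the deformation theorem. They are combined in Section \ref{sec:main} to prove the main result. Section \ref{sec:hms} gives the consequences for mirror symmetry.

\subsection{Conventions}
We follow the notation of \cite{ACHRW}. Thus $\Gamma$ is a lattice in a real vector space $V$ of dimension $2n$, and $\Lambda=\Gamma\oplus\Gamma^*\subset\VV=V\oplus V^*$ carries the quadratic form $q(x,\xi)=\xi(x)$. All GC structures are translation invariant, so they are orthogonal complex structures on $\VV$. We write $\TT_\Jcal$ for the complex torus $(\VV/\Lambda,\Jcal)$.

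A $2$-form $B$ and a bivector $\beta$ are viewed as linear maps by contraction in the first argument, and $e^B(x,\xi)=(x,\xi+Bx)$, $e^\beta(x,\xi)=(x+\beta\xi,\xi)$. An object is \emph{non-zero} if it is so in the homotopy category, and $\Ext^k=H^k\Hom$. Commutators are graded. \emph{Very general} means outside a countable union of nowhere dense real analytic subsets.

\section{Review of generalized complex tori}\label{sec:review}

In this section we state the results of \cite{ACHRW,AB} that we use, and we fix signs for spinors and Chern characters.

\subsection{The derived category}
A \emph{presentation} is a triple $t=(I,\beta,B)$ of a complex structure, a real bivector and a real $2$-form on $V$. It defines the GC structure
\[ \Jcal_t=e^\beta e^B\Jcal_Ie^{-B}e^{-\beta},\qquad \Jcal_I=\begin{pmatrix}I&0\\0&-I^*\end{pmatrix}. \]
The map $t\mapsto\Jcal_t$ is open, because $(\beta,B,g)\mapsto e^\beta e^Bg$, with $g\in GL(V)$, is an open embedding into $O(\VV)$. A presentation also defines the curved dg-algebra
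\[ \Abf_t=\big(C^\infty(V/\Gamma)\otimes\Wedge^{0,\bullet}V^*_\CC,\ \star,\ \bar\partial,\ 2\pi\ii B^{0,2}\big),\qquad u_\gamma\star u_\delta=e^{\pi\ii\beta(\gamma,\delta)}u_{\gamma+\delta}, \]
where $u_\gamma=e^{2\pi\ii\gamma}$ for $\gamma\in\Gamma^*$.

A \emph{cohesive module} is a left module $\Abf_t\otimes_{\Abf_t^0}E^\bullet$, with $E^\bullet$ bounded, finitely generated and projective, together with a superconnection $\EE$ of degree one such that $\EE^2=2\pi\ii B^{0,2}$. It is zero if and only if the complex $(E^\bullet,\EE^0)$ is acyclic. Cohesive modules form a dg-category $\Pcal_{\Abf_t}$ in which $\Ext^\bullet(E,F)$ is finite-dimensional. We have $\Ho\Pcal_{\Abf_t}\simeq\Dbcoh(V/\Gamma,I)$ for $t=(I,0,0)$, by Block's theorem, and for $t=(I,0,B)$ we obtain the derived category of twisted sheaves. See \cite[\S\S4--5]{ACHRW} for these facts.

\begin{theorem}[{\cite[\S2.2, \S\S6--7]{ACHRW}, \cite{AB}}]\label{thm:source}
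The GC structures admitting a presentation are those of even cotype. If an isometry $\phi\colon\Lambda\to\Lambda'$ satisfies $\phi\Jcal_t\phi^{-1}=\Jcal_{t'}$, then $\Ho\Pcal_{\Abf_t}\simeq\Ho\Pcal_{\Abf_{t'}}$. The equivalence is a composite of equivalences of the following kinds and their inverses:
\begin{enumerate}
\item transport along an isomorphism $\Gamma\cong\Gamma'$;
\item for $\phi=e^{\beta'}$ with $\beta'$ integral, transport along an isomorphism of algebras $u_\gamma\mapsto\pm u_\gamma$;
\item for $\phi(x,\xi)=(\xi,x)$, the tensor product with a noncommutative Poincar\'e bimodule.
\end{enumerate}
\end{theorem}

One sets $\D(\Jcal_t)=\Pcal_{\Abf_t}$. Isometries of determinant $-1$ reverse the parity of the cotype and those of determinant $1$ preserve it. For odd cotype, $\D(\Jcal)$ is defined by first applying an integral isometry of determinant $-1$.

We need the form of the bimodule in (3), see \cite[\S6]{ACHRW}. Let $\beta$ and $\tilde\beta$ be the bivectors on $V/\Gamma$ and $V^*/\Gamma^*$. The bivector
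\begin{equation}\label{eq:sigma}
\sigma=\begin{pmatrix}\beta&-1\\1&-\tilde\beta\end{pmatrix}\colon V^*\oplus V\to V\oplus V^*
\end{equation}
on the product of the two tori is required to be invertible. The bimodule is built on a Schwartz space with operators $r(\eta)$, for $\eta\in V^*\oplus V$, satisfying $[r(\eta),r(\eta')]=2\pi\ii\sigma(\eta,\eta')$. A Fourier mode $u_\gamma$ of the product acts by $\pm e^{r(\gamma)}$, and the differential is the $(0,1)$-part of the connection $\nabla_w=r(\sigma^{-1}w)$.

Two further operations will be used. First, $\Abf_t\hat\otimes\Abf_{t'}$ is the algebra of the product torus, so there are external products $E\boxtimes E'$. Their morphism complexes are completed tensor products of nuclear Fr\'echet complexes with finite-dimensional cohomology, so the K\"unneth formula holds for them. Second, the dual $E^\vee$ of a cohesive module is cohesive over $\Abf_t^{\op}=\Abf_{(I,-\beta,-B)}$, and is non-zero when $E$ is. We denote the corresponding GC structure by $\Jcal^{\op}$. The map $(x,\xi)\mapsto(x,-\xi)$ identifies $(\Lambda,q,\Jcal^{\op})$ with $(\Lambda,-q,\Jcal)$.

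\subsection{Spinors and Hodge classes}\label{sec:spinors}
The Clifford algebra of $\VV$ acts on $\Wedge^\bullet V^*$ by $(x,\xi)\cdot\varphi=\iota_x\varphi+\xi\wedge\varphi$. For a bivector $\beta$ put $\kappa_\beta=\sum_{j<k}\beta^{jk}\iota_k\iota_j$, so that $\kappa_\beta(\xi\wedge\eta)=\beta(\xi,\eta)$. The isometries $e^B$ and $e^\beta$ lift to the elements $e^{-B}\wedge(\cdot)$ and $e^{\kappa_\beta}$ of $\Spin(\VV)$. The $+\ii$-eigenspace of a GC structure is the annihilator of a pure spinor $\varphi$, unique up to scale.

Now let $n=2$ and orient $V$. The \emph{Mukai lattice} $S=\Wedge^{ev}\Gamma^*$ has the pairing
\[ \langle a,b\rangle=\int(a_2\wedge b_2-a_0b_4-a_4b_0),\qquad a^2:=\langle a,a\rangle, \]
and is isomorphic to $U^{\oplus4}$, where $U$ is the hyperbolic plane. We write its elements as $(r,c,s)=r+c+s\,\vol$. By triality \cite{Che}, the map $\Spin(\VV)\to SO(S_\RR)$ is an isogeny defined over $\QQ$, and the even pure spinors are the non-zero null vectors. GC structures of even cotype therefore correspond to lines $\CC\varphi\subset S_\CC$ with $\varphi^2=0$ and $\langle\varphi,\bar\varphi\rangle\ne0$.

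Given $\Jcal$, \emph{we always orient $V$ so that $\langle\varphi,\bar\varphi\rangle>0$}. This is the usual orientation in the complex and in the symplectic case. The set $\Omega$ of GC structures of even cotype inducing a given orientation is thus the space of oriented positive planes $\langle\operatorname{Re}\varphi,\operatorname{Im}\varphi\rangle$ in $S_\RR$.

\begin{definition}
A class $v\in S$ is a \emph{Hodge class} of $\Jcal\in\Omega$ if $\langle v,\varphi\rangle=0$. We write $\Omega_v\subset\Omega$ for the locus where $v$ is a Hodge class.
\end{definition}

Let $G\subset\Spin(\VV)$ be the arithmetic subgroup preserving $\Wedge^\bullet\Gamma^*$. It acts on $\Lambda$ by isometries, so $\D(\Jcal)$ is constant on $G$-orbits. For integral $c$ and $\beta$, the elements $e^c\wedge(\cdot)$ and $e^{\kappa_\beta}$ of $G$ are the Eichler transvections of $S$ based at $\vol$ and at $1$. Hence $G$ is transitive on the primitive vectors of a given square, by Eichler's criterion \cite[Proposition 3.3]{GHS}.

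\subsection{The Mukai vector}\label{sec:mukai}
Let $W$ be a finite-dimensional graded vector space. The endomorphisms of the free left module $\Abf_t\otimes W$ form the graded algebra
\begin{equation}\label{eq:R}
R=C^\infty(V/\Gamma)\otimes\Wedge^{0,\bullet}V_\CC^*\otimes\End W,\qquad u_\gamma u_\delta=e^{-\pi\ii\beta(\gamma,\delta)}u_{\gamma+\delta}.
\end{equation}
Let $\tau$ be the supertrace over $W$ of the zeroth Fourier coefficient. It vanishes on commutators and on derivatives. The graded module underlying a cohesive module is the image of an idempotent $p\in C^\infty(V/\Gamma)\otimes\End^0W$, for suitable $W$. Its Chern character is
\[ \Ch(p)=\sum_k\Ch_k(p),\qquad \Ch_k(p)=\frac{1}{k!}\Big(\frac{-1}{2\pi\ii}\Big)^k\tau\big(p\,(dp\,dp)^k\big)\in\Wedge^{2k}V_\CC^*. \]
Elliott's theorem \cite{Ell}, see also \cite[\S4]{Rie}, says that
\begin{equation}\label{eq:elliott}
v(p):=e^{\kappa_\beta}\Ch(p)\in\Wedge^{ev}\Gamma^*.
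\end{equation}
We call this class the \emph{Mukai vector}. For $\beta=0$ it is the usual Chern character.

Conventions in the literature differ by the sign of $\beta$, so we check the sign in \eqref{eq:elliott}. The derivative of the product \eqref{eq:R} in a direction $\dot\beta$ is $\dot m(a,b)=-\frac1{4\pi\ii}\sum_{j,k}\dot\beta^{jk}\partial_ja\,\partial_kb$. Differentiating $p^2=p$ along a family gives
\[ \tau(\dot p)=\tau\big((1-2p)\,\dot m(p,p)\big)=\frac1{2\pi\ii}\sum_{j<k}\dot\beta^{jk}\tau\big(p[\partial_jp,\partial_kp]\big)=-\kappa_{\dot\beta}\Ch_1(p), \]
in agreement with the constancy of $v(p)$.

\begin{lemma}\label{lem:trace}
Let $n=2$ and let $\EE$ be any superconnection of degree one on the image of $p$. Then $\tau(\EE^2-2\pi\ii B^{0,2}p)=0$ if and only if $v(p)$ is a Hodge class of $\Jcal_t$. In particular the Mukai vector $v(E)$ of a cohesive module is a Hodge class.
\end{lemma}
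\begin{proof}
Write $\EE=p\circ\bar\partial\circ p+a$. The terms of $\EE^2$ involving $a$ have trace zero, so
\[ \tau(\EE^2-2\pi\ii B^{0,2}p)=-2\pi\ii\,\big(\Ch_1(p)+\Ch_0(p)B\big)^{0,2}. \]
Let $\theta$ be a non-zero $(2,0)$-form for $I$. The conjugate of the pure spinor of $\Jcal_t$ is $\bar\varphi=e^{\kappa_\beta}(e^{-B}\wedge\theta)$. Since the pairing is $\Spin(\VV)$-invariant,
\[ \langle v(p),\bar\varphi\rangle=\langle e^B\wedge\Ch(p),\theta\rangle=\int\big(\Ch_1(p)+\Ch_0(p)B\big)\wedge\theta.\qedhere \]
\end{proof}

\section{Rational invariance}\label{sec:rational}

A rational isometry does not induce an equivalence of categories. In this section we show that it still transports non-zero objects, with control over their twisted self-extensions. The dimension $2n$ is arbitrary.

\subsection{Twists}
\begin{definition}
Let $E$ be a cohesive $\Abf_t$-module and $z=(x,\xi)\in\VV$. The \emph{twist} $T_zE$ has the same underlying space as $E$. The element $u_\gamma$ acts on it by $e^{2\pi\ii\gamma(x-\beta\xi)}u_\gamma$, and its differential is $\EE+2\pi\ii\xi^{0,1}$. We call $x-\beta\xi$ the \emph{translation} and $\xi$ the \emph{one-form} of the twist, and put
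\[ h_E(z)=\sum_k\dim\Ext^k(E,T_zE). \]
\end{definition}

For $\delta\in\Gamma^*$ we have
\begin{equation}\label{eq:inner}
u_\delta^{-1}\star u_\gamma\star u_\delta=e^{-2\pi\ii\gamma(\beta\delta)}u_\gamma,\qquad u_\delta^{-1}\,\EE\, u_\delta=\EE+2\pi\ii\delta^{0,1}.
\end{equation}
Hence $T_zE\cong E$ for $z\in\Lambda$, and $h_E$ is $\Lambda$-periodic. It vanishes identically if and only if $E$ is zero. On a complex torus the twists are the translations combined with tensor products by flat line bundles.

\begin{proposition}\label{prop:rational}
Let $\phi\colon\Lambda_\QQ\to\Lambda'_\QQ$ be an isometry with $\phi\Jcal_t\phi^{-1}=\Jcal_{t'}$. For every cohesive $\Abf_t$-module $E$ there are a cohesive $\Abf_{t'}$-module $E'$, a sign, and elements $a_1,\dots,a_m\in\Lambda_\QQ$ with $m\geq1$, such that
\[ h_{E'}(\pm\phi z)=\sum_{j=1}^m h_E(z+a_j)\qquad\text{for all }z\in\VV. \]
In particular the property $\D(\Jcal)\neq0$ is invariant under $O(2n,2n;\QQ)$.
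\end{proposition}
\begin{proof}
The assertion is stable under composition. After identifying $\Gamma'$ with $\Gamma$ we have $\det\phi=1$, as both cotypes are even. The split group $SO(\Lambda_\QQ)$ is generated by its diagonal torus and its root subgroups, hence by $SO(\Lambda)$ and $GL(\Gamma_\QQ)$. It therefore suffices to treat the equivalences of Theorem \ref{thm:source} and the passage between a lattice and a sublattice of finite index.

We claim that each equivalence in Theorem \ref{thm:source} intertwines $T_z$ with $T_{\pm\phi z}$ on isomorphism classes of objects. This is immediate for (1) and (2). For (3), let $P$ be the bimodule. The commutation relations give, for every real $\eta$,
\[ e^{-r(\eta)}u_\gamma e^{r(\eta)}=e^{-2\pi\ii\gamma(\sigma\eta)}u_\gamma,\qquad e^{-r(\eta)}\nabla e^{r(\eta)}=\nabla+2\pi\ii\eta. \]
Take $\eta=(\xi,x)$, so that $-\sigma\eta=(x-\beta\xi,\ \tilde\beta x-\xi)$ by \eqref{eq:sigma}. Then $P$ is isomorphic to the bimodule obtained from it by applying $T_{(x,\xi)}$ on the left, and the translation $\tilde\beta x-\xi$ with the one-form $x$ on the right. The twist $T_{(-\xi,-x)}$ on the dual torus has translation $\tilde\beta x-\xi$ and one-form $-x$. In a tensor product, equal translations on the two factors cancel and one-forms add. Thus
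\[ T_{(x,\xi)}(P\hat\otimes F)\cong P\hat\otimes T_{(-\xi,-x)}F, \]
which proves the claim.

Now let $\Gamma'\subset\Gamma$ have finite index, and let $\Abf\subset\Abf'$ be the algebras of $V/\Gamma$ and $V/\Gamma'$ for the same triple $(I,\beta,B)$. Then $\Abf'$ is free over $\Abf$, on either side, with basis $u_\delta$ for $\delta\in\Gamma'^*/\Gamma^*$. So the adjoint functors $\Ind=\Abf'\otimes_\Abf(\cdot)$ and $\Res$ preserve cohesive modules. They commute with twists, and
\[ \Res\Ind E\cong\bigoplus_{\delta\in\Gamma'^*/\Gamma^*}T_{(0,\delta)}E,\qquad \Ind\Res F\cong\bigoplus_{x\in\Gamma/\Gamma'}T_{(x,0)}F. \]
The first isomorphism is \eqref{eq:inner}. The second is $u_\delta\otimes f\mapsto(e^{2\pi\ii\delta(x)}u_\delta f)_x$, which is bijective by Fourier inversion on $\Gamma/\Gamma'$. By adjunction, $h_{\Ind E}$ and $h_{\Res F}$ are finite sums of translates of $h_E$ and of $h_F$ respectively.
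\end{proof}

\subsection{Witt equivalence}
\begin{lemma}\label{lem:double}
There is a rational isometry taking $\Jcal\oplus\Jcal^{\op}$ to the GC structure of the complex torus $Y=\TT_\Jcal$. It takes the diagonal $\Delta_+$ and the antidiagonal $\Delta_-$ of $(\VV\oplus\VV,\,q\oplus-q)$ to the tangent and the cotangent space of $Y$.
\end{lemma}
\begin{proof}
The subspaces $\Delta_\pm$ are rational, isotropic, complementary and stable under $\Jcal\oplus\Jcal$. The pairing identifies $\Delta_-$ with the dual of $\Delta_+\cong\VV$.
\end{proof}

We call $\Jcal$ \emph{metabolic} if it preserves a rational maximal isotropic subspace of $\VV$. Two GC tori, of possibly different dimensions, are \emph{Witt equivalent} if $\Jcal\oplus\Jcal'^{\op}$ is metabolic.

\begin{theorem}\label{thm:witt}
If $\Jcal$ and $\Jcal'$ are Witt equivalent, then $\D(\Jcal)\neq0$ if and only if $\D(\Jcal')\neq0$.
\end{theorem}
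\begin{proof}
We may assume that both cotypes are even. A metabolic structure is rationally conjugate to one preserving the cotangent space, that is, to some $e^B\Jcal_Ie^{-B}$. The category of the latter contains skyscraper sheaves. By Proposition \ref{prop:rational}, $\D(\Jcal\oplus\Jcal'^{\op})\neq0$.

Suppose $\D(\Jcal')\neq0$. Taking an external product, we get $\D(\Jcal\oplus\Jcal'^{\op}\oplus\Jcal')\neq0$. Write $\Jcal=\Jcal_t$ and $Y=\TT_{\Jcal'}$. By Lemma \ref{lem:double} and Proposition \ref{prop:rational}, there is a non-zero cohesive module $M$ over $\Abf_t\hat\otimes\Omega^{0,\bullet}(Y)$. Its restriction $M_y$ to a point $y\in Y$ is a cohesive $\Abf_t$-module.

Assume that every $M_y$ is zero. A contraction of $(M_y^\bullet,\EE^0)$ extends to an endomorphism $k$ of $M^\bullet$ such that $[\EE^0,k]$ is invertible near $y$. So the complex $(M^\bullet,\EE^0)$ of $C^\infty(Y,\Abf^0_t)$-modules is contractible locally on $Y$. Functions on $Y$ are central, so a partition of unity makes it contractible, contrary to $M\neq0$. Hence $\D(\Jcal)\neq0$. The converse is symmetric.
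\end{proof}

\section{Vanishing of the derived category}\label{sec:vanishing}

We first study the functions $h_\Fcal$ on an ordinary complex torus, and then compare them with the function of $E\boxtimes E^\vee$.

\subsection{Sheaves on complex tori}
Let $Y$ be a complex torus of dimension $d>0$ and $\hat Y=\Pic^0(Y)$. For $\Fcal,\Gcal\in\Dbcoh(Y)$, Grauert's theorem gives a perfect complex $\Rcal(\Fcal,\Gcal)$ on $Y\times\hat Y$, exact in both arguments, whose derived fibre at $(y,L)$ is $R\Hom(\Fcal,t_y^*\Gcal\otimes L)$. The function $h_\Fcal$ is the total dimension of the fibres of $\Rcal(\Fcal,\Fcal)$, so it is upper semicontinuous.

\begin{lemma}\label{lem:any}
If $\Fcal\neq0$, then $h_\Fcal$ is not constant, and it is non-zero at uncountably many points.
\end{lemma}
\begin{proof}
Suppose that $h_\Fcal$ is constant. Then a minimal free model of $\Rcal(\Fcal,\Fcal)$ near the origin has zero differential. So the identity extends to a holomorphic family of morphisms $\Fcal\to t_y^*\Fcal\otimes L$, which are isomorphisms near the origin. It follows that $\Fcal$ is invariant under the whole connected group $Y\times\hat Y$. Its cohomology sheaves are then invariant under translation, hence locally free. If one of them has rank $r>0$, taking determinants shows that $L^r$ is trivial for all $L\in\hat Y$, which is absurd.

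If $\Fcal$ has finite support, then $\Fcal\otimes L\cong\Fcal$ for all $L$. Otherwise its support is uncountable, so $\Fcal^\vee\otimes t_y^*\Fcal\neq0$ for uncountably many $y$. For such $y$ the Fourier--Mukai transform of this complex is non-zero, which means that $h_\Fcal(y,L)\neq0$ for some $L$.
\end{proof}

\begin{definition}
We call $Y$ a \emph{Voisin torus} if $d\geq3$, $Y$ is simple, $NS(Y)=0$, and there is a K\"ahler class $\alpha$ with $\int\Phi\wedge\alpha^{d-2}=0$ for every rational Hodge class $\Phi$ of degree four.
\end{definition}

These are the hypotheses of \cite[\S\S2--3]{Voi}. As recalled there, they imply that $Y$ has no proper analytic subset of positive dimension.

\begin{lemma}\label{lem:voisin}
Let $Y$ be a Voisin torus and $\Fcal\in\Dbcoh(Y)$. Then $h_\Fcal$ is constant outside a finite union of translates of $Y\times0$ and $0\times\hat Y$.
\end{lemma}
\begin{proof}
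We first show, following \cite[Appendix]{Voi}, that $\Dbcoh(Y)$ is generated under shifts and cones by skyscraper sheaves and flat line bundles. Torsion sheaves have finite length. By induction on the rank, and by passing to reflexive hulls, it suffices to consider a reflexive sheaf with no non-zero subsheaf of smaller rank. Such a sheaf is stable, with $c_1=0$ and $c_2\cdot\alpha^{d-2}=0$. By the theorem of Bando and Siu \cite{BS} it is a unitary flat bundle. As $\pi_1(Y)$ is abelian, it has rank one.

Consider $\Rcal$ on pairs of these generators. For two skyscraper sheaves it is supported on a translate of $0\times\hat Y$. For two flat line bundles it is supported on a translate of $Y\times0$. In the mixed cases it is a shift of a line bundle on $Y\times\hat Y$. Let $Y^\circ\subset Y\times\hat Y$ be the complement of the finitely many translates arising from the generators used to build $\Fcal$. Then $\Rcal(\Fcal,\Fcal)|_{Y^\circ}$ is built by shifts and cones from the restrictions of finitely many line bundles $L_j$ on $Y\times\hat Y$.

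The torus $Y\times\hat Y$ has no non-zero effective divisor. Otherwise it would have a non-zero abelian variety as a quotient, and one of the simple tori $Y$, $\hat Y$ would be algebraic. The complement of $Y^\circ$ has codimension at least two. By Hartogs' theorem, every morphism $L_j|_{Y^\circ}\to L_k|_{Y^\circ}$ is therefore zero or invertible. This implies that the iterated extensions of the $L_j|_{Y^\circ}$ form a class closed under kernels, cokernels and extensions \cite[\S1.2]{Rin}. The cohomology sheaves of $\Rcal(\Fcal,\Fcal)|_{Y^\circ}$ belong to this class, so they are locally free. Since $Y^\circ$ is connected, $h_\Fcal$ is constant on it.
\end{proof}

\subsection{The vanishing criterion}
\begin{theorem}\label{thm:vanishing}
If $\TT_\Jcal$ is a Voisin torus, then $\D(\Jcal)=0$.
\end{theorem}
\begin{proof}
We may assume that the cotype is even. Suppose $E\neq0$, and let $h$ and $h'$ be the functions of $E$ and $E^\vee$, both viewed on $\VV/\Lambda$. The function of $E\boxtimes E^\vee$ is $h(z_1)h'(z_2)$. Apply Proposition \ref{prop:rational} to the isometry $\phi$ of Lemma \ref{lem:double}. We obtain a non-zero $\Fcal\in\Dbcoh(\TT_\Jcal)$ with
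\[ f(z_1,z_2):=h_\Fcal\big(\pm\phi(z_1,z_2)\big)=\sum_{j=1}^m h(z_1+a_j)\,h'(z_2+a_j'). \]
Choose a finite subgroup $Z\subset\VV/\Lambda$ containing all $a_j$ and $a'_j$. Put $H(z)=\sum_{a\in Z}h(z+a)$, and define $H'$ in the same way. Then
\begin{equation}\label{eq:product}
\sum_{a,a'\in Z}f(z_1+a,z_2+a')=m\,H(z_1)H'(z_2).
\end{equation}
By Lemma \ref{lem:voisin}, $f$ is constant outside countably many translates of $\Delta_+$ and $\Delta_-$. So there are a countable set $\Sigma\subset\VV$ and a constant $C$ such that
\[ H(z_1)H'(z_2)=C\qquad\text{whenever } z_1+z_2\notin\Sigma\text{ and }z_1-z_2\notin\Sigma. \]

Suppose $C\neq0$. For any two values of $z_1$ there is a $z_2$ admissible for both, so $H$ is constant. Likewise $H'$ is constant. The left side of \eqref{eq:product} is then a constant sum of upper semicontinuous functions. Each summand is thus continuous and integer valued, hence constant. This contradicts Lemma \ref{lem:any}.

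Suppose $C=0$. Since $H(0)$ and $H'(0)$ are positive, $H$ and $H'$ vanish outside $\Sigma\cup-\Sigma$. Then $f$ vanishes outside a countable set, which again contradicts Lemma \ref{lem:any}.
\end{proof}

\subsection{Very general structures}\label{sec:general}
\begin{corollary}\label{cor:general}
We have $\D(\Jcal)=0$ in each of the following cases:
\begin{enumerate}
\item $n\geq2$ and $\Jcal$ is a very general GC structure;
\item $n\geq 2$ and $\Jcal=\Jcal_\omega$ for a very general symplectic form $\omega$;
\item $n=2$ and $\Jcal$ is a very general point of $\Omega_v$, where $v\in S$ and $v^2<0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Fix a connected component of the family, and let $\mathfrak g\subset\mathfrak{so}(\VV)$ be the Lie algebra generated by its members. Subtori of $\TT_\Jcal$ are rational subspaces preserved by $\Jcal$, and Hodge classes on $\TT_\Jcal$ are rational forms annihilated by $\Jcal$. These conditions are real analytic and there are countably many candidates. So for very general $\Jcal$ all subtori and Hodge classes are $\mathfrak g$-invariant.

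In case (1), $\mathfrak g$ is a non-zero ideal of the simple Lie algebra $\mathfrak{so}(\VV)$. In case (2), rescaling $\omega$ separates the two off-diagonal blocks of $\Jcal_\omega$. So $\mathfrak g$ contains $\Wedge^2V$ and $\Wedge^2V^*$, which generate $\mathfrak{so}(\VV)$. In both cases $\VV$ is irreducible and has no invariant forms of degree two or four, as $\dim\VV\geq8$. Hence $\TT_\Jcal$ is a Voisin torus.

In case (3), $\mathfrak g$ is a non-zero ideal of the stabilizer $\mathfrak{so}(4,3)$ of $v$, so it equals this stabilizer. By triality $\VV$ is its spin representation. This is irreducible, has no invariant $2$-form, and has a unique invariant $4$-form up to scale, the Cayley form
\[ \Phi(z_1,z_2,z_3,z_4)=\langle v,(z_1\wedge z_2\wedge z_3\wedge z_4)\cdot v\rangle. \]
Here the wedge acts as the antisymmetrized Clifford product. It remains to find a positive $(1,1)$-form $\alpha$ on $(\VV,\Jcal)$ with $\Phi\wedge\alpha^2=0$.

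This is a question of real linear algebra. Using $\Spin(\VV)$ and rescaling $v$, we may assume $v=1+\vol$ and $\Jcal=\Jcal_I$, with $Ie_1=e_2$ and $Ie_3=e_4$. Then $(e^1,e^2,e^3,e^4)$ and $(e_1,e_2,e^1,e^2)$ are positively oriented bases of two complex planes in $\VV$. We compute
\[ \Phi(e^1,e^2,e^3,e^4)=\langle v,\vol\rangle=-1,\qquad \Phi(e_1,e_2,e^1,e^2)=-\tfrac14\big\langle v,[\iota_1,e^1][\iota_2,e^2]v\big\rangle=-\tfrac14v^2=\tfrac12, \]
where in this formula only, the brackets are ordinary commutators. If $\alpha_0$ is a semipositive $(1,1)$-form whose kernel is one of these planes, then $\Phi\wedge\alpha_0^2$ has the sign of $\Phi$ on that plane. So $\Phi\wedge\alpha^2$ takes both signs on the K\"ahler cone, and it vanishes somewhere by connectedness. Theorem \ref{thm:vanishing} now applies in all three cases.
\end{proof}

\section{Deforming simple objects}\label{sec:deform}

In this section $n=2$. We prove the following statement.

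\begin{theorem}\label{thm:deform}
Let $E$ be a simple cohesive $\Abf_{t_0}$-module with Mukai vector $v$. For every $\Jcal$ in a neighbourhood of $\Jcal_{t_0}$ in $\Omega_v$, the category $\D(\Jcal)$ contains a simple object whose self-extensions have the same dimensions as those of $E$.
\end{theorem}

Multiplication operators do not depend on $\beta$ continuously in the operator norm, so the implicit function theorem does not apply directly. We arrange instead that all error terms gain a derivative.

\subsection{Families of operators}
Let $t$ range over a small neighbourhood of $t_0$. A subscript $0$ refers to $t_0$. Choose a basis $\epsilon_1,\epsilon_2$ of the $(0,1)$-forms depending continuously on $I$. The algebras \eqref{eq:R} then all have the same underlying graded Fr\'echet space $R$, on which the product and the derivation $\bar\partial_t$ depend on $t$. Let $\tr$ be the coefficient of $\epsilon_1\epsilon_2$ in $\tau$.

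Write $H^s$, for $s\in\ZZ$, for the Sobolev completions of $R$. The Fourier coefficients of a product are dominated by the convolution of the absolute values. Hence the following hold uniformly in $t$. Multiplication by an element of $R$ is bounded on each $H^s$, and for $s\geq3$ we have
\[ \|xy\|_s\leq C_s\|x\|_s\|y\|_s,\qquad \|y^j\|_s\leq C_s\,j^{s+1}(C\|y\|_3)^{j-1}\|y\|_s. \]
Moreover the product on $R$ is jointly continuous in $t$ and the two factors.

A family of operators $L_t$ on $R$ has \emph{order $m$} if it is uniformly bounded as a map $H^{s+m}\to H^s$ for each $s$, and $L_tx\to L_0x$ as $t\to t_0$ for each $x\in R$. Orders add under composition. The unit ball of $H^s$ is compact in $H^{s-1}$, and a bounded family converging pointwise converges uniformly on compact sets. Therefore
\begin{equation}\label{eq:norm}
\text{if $L_t$ has order $-1$, then $L_t\to L_0$ in the operator norm of each $H^s$.}
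\end{equation}

Let $E$ be given by an idempotent $p_0$ and a superconnection $p_0\circ\bar\partial_0\circ p_0+a_0$. Using the product at $t$, set $y=p_0p_0-p_0$ and
\[ p_t=\tfrac12+(p_0-\tfrac12)(1+4y)^{-1/2}. \]
By the estimates above, the binomial series converges in $R$ for $t$ near $t_0$. The element $p_t$ is idempotent and $p_t\to p_0$ in $R$. By \eqref{eq:elliott} and continuity, $v(p_t)=v$. Put
\[ P_tx=p_txp_t,\qquad R_t=P_tR,\qquad \EE_t=p_t\circ\bar\partial_t\circ p_t+P_ta_0. \]
The derivation $[\EE_t,\cdot\,]$ of $R_t$ is the restriction of
\[ d_t=\bar\partial_t+\ad b_t,\qquad b_t=P_ta_0+(2p_t-1)\,\bar\partial_tp_t. \]
We have $d_tp_t=0$, so $d_t$ commutes with $P_t$. We also have $\tr\circ\, d_t=0$.

On the Fourier mode $\gamma$, the operator $\bar\partial_t$ is the wedge product with $2\pi\ii\gamma^{0,1}$, whose length is comparable to $|\gamma|$. So there is a family of Fourier multipliers $G_t$ of order $-1$ with $[\bar\partial_t,G_t]=1-\pi$, where $\pi$ is the projection to the zero mode. Put $k_t=P_tG_tP_t$. Then
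\[ K_t:=P_t-[d_t,k_t]=P_t\big(\pi-[\ad b_t,G_t]\big)P_t \]
has order $-1$.

\begin{lemma}\label{lem:hodge}
For any cohesive module $E$ there are operators $h=P_0hP_0$ of order $-1$ and $\Pi=P_0\Pi P_0$ with
\[ [d_0,h]=P_0-\Pi,\qquad d_0\Pi=\Pi d_0=0, \]
where $\Pi$ is an idempotent of finite rank mapping every $H^s$ continuously to $R$. Moreover $\tr(xy)$ induces a perfect pairing $\Ext^j(E,E)\times\Ext^{2-j}(E,E)\to\CC$.
\end{lemma}
\begin{proof}
On $P_0H^s$ we have $d_0^2=0$, and $K_0$ is a compact chain map. Its generalized eigenvectors for non-zero eigenvalues are smooth. So its Riesz projector $Q$ for the eigenvalue $1$ is a smoothing chain map of finite rank, independent of $s$. On $\ker Q$ the operator $(1-K_0)^{-1}(1-Q)k_0$ is a contraction of order $-1$. Adding a homotopy from the finite-dimensional complex $\operatorname{im}Q$ to its cohomology gives $h$ and $\Pi$.

These operators show that the inclusion of $R_0$ into $\bigcup_sP_0H^s$ is a quasi-isomorphism. The pairing $\tr(xy)$ identifies the latter complex with the continuous dual of $R_0$, shifted by two. The transposes of $h$ and $\Pi$ show that the cohomology of the dual is the dual of the cohomology.
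\end{proof}

Now let $E$ be simple. By Lemma \ref{lem:hodge} its self-extensions lie in degrees $0,1,2$, and $\tr\colon\Ext^2(E,E)\to\CC$ is an isomorphism. Define
\[ h_t=k_t+P_thK_t,\qquad N_t=P_t-[d_t,h_t]=K_t-P_t(d_thK_t+hK_td_t). \]
Both families have order $-1$. We have $N_0=\Pi K_0$ and $\Pi K_0\Pi=\Pi$. So $N_0$ is an idempotent with the same image as $\Pi$.

\begin{lemma}\label{lem:estimate}
There are a constant $C$ and numbers $\varepsilon(t)\to0$ such that every $F\in R_t^2$ with $\tr F=0$ satisfies
\[ \|N_tF\|_3\leq\varepsilon(t)\|F\|_3+C\|d_tF\|_3. \]
\end{lemma}
\begin{proof}
Let $\zeta$ span the image of $\Pi$ in degree two, with $\tr\zeta=1$. For any $F\in R^2_0$ we have $\Pi F=\zeta\tr(\Pi F)=\zeta\,(\tr F-\tr hd_0F)$. Hence
\[ N_0F=\Pi F-\Pi k_0d_0F=\zeta\tr F+Md_0F,\qquad M=-\zeta\tr\circ\, h-\Pi k_0, \]
and $M$ is smoothing. The family $N_t-\zeta\tr\circ P_t-Md_tP_t$ on $R^2$ has order $-1$ and vanishes at $t_0$. Now apply \eqref{eq:norm}.
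\end{proof}

\subsection{Solving the curvature equation}
\begin{proof}[Proof of Theorem \ref{thm:deform}]
Since $t\mapsto\Jcal_t$ is open, it suffices to treat $t$ near $t_0$ with $\Jcal_t\in\Omega_v$. For $x\in R_t^1$ put
\[ F(x)=(\EE_t+x)^2-2\pi\ii B^{0,2}p_t=F(0)+d_tx+x^2. \]
Then $F(0)\to0$ as $t\to t_0$. Lemma \ref{lem:trace} and the Bianchi identity give
\begin{equation}\label{eq:bianchi}
\tr F(x)=0,\qquad d_tF(x)=-[x,F(x)].
\end{equation}
Define $x_0=0$, $F_j=F(x_j)$ and $x_{j+1}=x_j-h_tF_j$. Using $F_j-d_th_tF_j=N_tF_j+h_td_tF_j$ and \eqref{eq:bianchi}, we find
\begin{equation}\label{eq:step}
F_{j+1}=N_tF_j-h_t[x_j,F_j]-[x_j,h_tF_j]+(h_tF_j)^2.
\end{equation}
By Lemma \ref{lem:estimate} and \eqref{eq:bianchi},
\[ \|F_{j+1}\|_3\leq\big(\varepsilon(t)+C'\|x_j\|_3+C'\|F_j\|_3\big)\|F_j\|_3, \]
with $C'$ independent of $t$ and $j$. For $t$ close to $t_0$, induction gives $\|F_j\|_3\leq2^{-j}\|F_0\|_3$ and $\|x_j\|_3\leq C''\|F_0\|_3$.

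Every term of \eqref{eq:step} gains a derivative. More precisely, for $s\geq3$,
\[ \|F_{j+1}\|_{s+1}\leq C_s\big(1+\|x_j\|_{s+1}+\|F_j\|_s\big)\|F_j\|_s. \]
If $\sum_j\|F_j\|_s$ is finite, then $x_j$ converges in $H^{s+1}$, and so $\sum_j\|F_j\|_{s+1}$ is finite. By induction on $s$, the $x_j$ converge in $R$ to some $x$ with $F(x)=0$. Thus $E_t=(p_t,\EE_t+x)$ is a cohesive $\Abf_t$-module, and $\|x\|_3\to0$ as $t\to t_0$.

It remains to compute the cohomology of $(R_t,D)$, where $D=d_t+\ad x$. The operator
\[ N'=P_t-[D,h_t]=N_t-[\ad x,h_t] \]
is a chain map of $R_t$ which gains a derivative. By \eqref{eq:norm} it tends to the idempotent $N_0$ in the operator norm of $H^3$. Let $Q'$ be its Riesz projector for the part of the spectrum near $1$. Then $Q'\to N_0$, so $\operatorname{im}Q'$ is a subcomplex of $R_t$ with the same graded dimension as $\Ext^\bullet(E,E)$. The complementary subcomplex is acyclic, because $1-N'$ is both invertible and null-homotopic on it.

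The cocycle $Q'p_t$ is non-zero, since it tends to $N_0p_0=\Pi p_0\neq0$. As $\operatorname{im}Q'$ vanishes in negative degrees, $\Ext^0(E_t,E_t)=\CC$. By Lemma \ref{lem:hodge} also $\Ext^2(E_t,E_t)=\CC$. The terms of $\operatorname{im}Q'$ in degrees $0$ and $2$ are one-dimensional, so both of its differentials vanish.
\end{proof}

\section{Simple objects on four-tori}\label{sec:main}

We now pass from the local statement of Theorem \ref{thm:deform} to all GC four-tori. We need two known results. Call a point of $\Omega$ \emph{rational} if its positive plane is defined over $\QQ$.

\begin{theorem}[{\cite[Theorem 0.1]{Yos}}]\label{thm:yoshioka}
Let $X$ be an abelian surface and $v=(r,c,s)$ a primitive Mukai vector with $r>0$, $c\in NS(X)$ and $v^2>0$. Then there is a sheaf on $X$ with Chern character $v$ which is stable for a general polarization.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.5]{Ver}}]\label{thm:ratner}
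Let $L$ be a lattice of signature $(3,4)$, and let a subgroup of finite index in $SO(L)$ act on the oriented positive planes of $L_\RR$. The orbit of a rational plane is closed. The orbit of a plane containing no non-zero rational vector is dense. The closure of any other orbit is the set of all planes containing a certain rational line.
\end{theorem}

In each case the orbit closure contains a rational plane.

\begin{lemma}\label{lem:base}
Let $v\in S$ be primitive with $v^2>0$, and let $\Jcal_0\in\Omega_v$ be rational. Then for all $\Jcal\in\Omega_v$ near $\Jcal_0$, the category $\D(\Jcal)$ contains a simple object $E$ with $\dim\Ext^1(E,E)=v^2+2$.
\end{lemma}
\begin{proof}
We may move the pair $(\Jcal_0,v)$ by $G$ and change the sign of $v$. Applying Eichler's criterion twice shows that any sublattice of rank two in $U^{\oplus4}$ lies in a copy of $U^{\oplus2}$. So the Hodge classes of $\Jcal_0$ contain a copy of $U$, spanned by null vectors $w,w'$ with $\langle w,w'\rangle=-1$.

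Move $w$ to $\vol$. Then $w'=e^{c'}$ for an integral $2$-form $c'$, and multiplication by $e^{-c'}$ achieves $w'=1$. Now the pure spinor of $\Jcal_0$ is a $2$-form, so $\Jcal_0=\Jcal_I$. The torus $X=(V/\Gamma,I)$ has Picard number four and is therefore an abelian surface.

Write $v=(r,c,s)$ with $c\in NS(X)$. If $r=0$ then $c\neq0$. In that case we apply $e^{\kappa_\beta}$ for an integral bivector $\beta$ of type $(1,1)$. This fixes $\Jcal_I$, and it makes $r$ non-zero for suitable $\beta$. So we may assume $r>0$. The sheaf given by Theorem \ref{thm:yoshioka} is simple, and it has $\dim\Ext^1=v^2+2$ by Riemann--Roch. Apply Theorem \ref{thm:deform} to the corresponding cohesive module.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Jcal$ be a GC structure of even cotype on a four-torus. Then $\D(\Jcal)$ contains a simple object if and only if $\Jcal$ has a Hodge class $v\neq 0$ with $v^2\geq 0$. For every primitive such $v$ there is a simple object $E$ with $\dim\Ext^1(E,E)=v^2+2$.
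\end{theorem}
\begin{proof}
Let $E$ be simple. Its Mukai vector $v$ is a Hodge class by Lemma \ref{lem:trace}. By Theorem \ref{thm:deform}, the derived category is non-zero on a non-empty open subset of $\Omega_v$. Every such subset contains very general points. If $v=0$ then $\Omega_v=\Omega$, which contradicts Corollary \ref{cor:general}(1). If $v^2<0$ we contradict Corollary \ref{cor:general}(3). So $v\neq0$ and $v^2\geq0$.

Conversely, let $v$ be a primitive Hodge class. If $v^2=0$ we move it to $\vol$ by $G$. The pure spinor then has no component of degree zero, so $\Jcal=e^B\Jcal_Ie^{-B}$. A skyscraper sheaf is the required object.

Suppose $v^2>0$. Then $v^\perp\subset S$ has signature $(3,4)$, and $\Omega_v$ is its space of oriented positive planes. The stabilizer of $v$ in $\Spin(\VV)$ is isogenous over $\QQ$ to $SO(v^\perp_\RR)$, and isogenies preserve arithmetic subgroups. So the stabilizer $G_v\subset G$ acts through a subgroup of finite index in $SO(v^\perp)$. By Theorem \ref{thm:ratner}, the closure of $G_v\cdot\Jcal$ contains a rational point $\Jcal_0$. Hence some $g\cdot\Jcal$ lies in the neighbourhood of $\Jcal_0$ given by Lemma \ref{lem:base}. Finally, $\D(g\cdot\Jcal)\simeq\D(\Jcal)$ by Theorem \ref{thm:source}.
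\end{proof}

\section{Consequences for homological mirror symmetry}\label{sec:hms}

\subsection{Branes which are neither Lagrangian nor coisotropic}
A $B$-symplectic torus $(V/\Gamma,\omega+\ii B)$ has the GC structure $\Jcal_{\omega+\ii B}=e^B\Jcal_\omega e^{-B}$, with pure spinor $e^{-B+\ii\omega}$. Its mirror is obtained by an integral isometry. So the conjecture of \cite[\S8.1]{ACHRW} amounts to an equivalence $\Fuk'\simeq\D(\Jcal_{\omega+\ii B})$, where $\Fuk'$ is built from affine Lagrangians and coisotropic branes. The morphisms of $\Fuk'$ are not fully specified there, but we only need to know its generating objects.

In dimension four, a coisotropic brane which is not Lagrangian is space-filling \cite{KO}. It determines a closed, not necessarily invariant, $2$-form $F$ with $(\omega^{-1}F)^2=-1$. Thus $F+\ii\omega$ is a holomorphic symplectic form, and
\begin{equation}\label{eq:brane}
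F\wedge\omega=0,\qquad F^2=\omega^2,\qquad [F]\in\pm[B]+H^2(T^4,\QQ).
\end{equation}
The sign is a matter of convention. We allow rational classes so as to include bundles of higher rank, for which $F$ comes from the central part of the curvature.

\begin{theorem}\label{thm:counter}
Let $\omega$ be an invariant symplectic form on $T^4$ whose six periods are linearly independent over $\QQ$. Let $k\geq1$ be an integer and let $B$ be an invariant $2$-form with $B\wedge\omega=0$ and $\int B^2=\int\omega^2+2k$. Then:
\begin{enumerate}
\item every closed oriented immersed Lagrangian is null-homologous;
\item there is no space-filling brane;
\item $\D(\Jcal_{\omega+\ii B})$ contains a simple object whose self-extensions have dimensions $1,\,2k+2,\,1$.
\end{enumerate}
In particular $\Fuk'=0$ while $\D(\Jcal_{\omega+\ii B})\neq0$.
\end{theorem}

Such $B$ exist for every $\omega$ and $k$, since $\omega^\perp\subset\Wedge^2V^*$ has signature $(2,3)$.

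\begin{proof}
By hypothesis, a rational class $c$ with $\int c\wedge\omega=0$ is zero. This proves (1). It also excludes affine Lagrangians, which are homologically non-trivial. If $F$ satisfies \eqref{eq:brane}, the same observation gives $[F]=\pm[B]$. Then $\int B^2=\int\omega^2$, which is false. This proves (2).

For (3), take the primitive class $v=(1,0,-k)$. Then $v^2=2k$ and
\[ \langle v,e^{-B+\ii\omega}\rangle=k-\tfrac12\int(-B+\ii\omega)^2=0. \]
Now apply Theorem \ref{thm:main} and Lemma \ref{lem:hodge}.
\end{proof}

\begin{remark}
Adding twisted complexes of non-affine Lagrangians does not repair the conjecture. The Euler characteristic of Floer cohomology is given by intersection numbers, so by (1) the Euler form vanishes on all such complexes. The object in (3) has $\chi(E,E)=-2k$.
\end{remark}

\begin{example}
Let $B=0$. The Hodge classes of $\Jcal_\omega$ are the $(r,c,s)$ with $\int c\wedge\omega=0$ and $2s=r\int\omega^2$. Their square is $\int c^2-r^2\int\omega^2$. By Theorem \ref{thm:main}, $\D(\Jcal_\omega)$ contains a simple object if and only if there is a non-zero $c\in H^2(T^4,\ZZ)$ with $\int c\wedge\omega=0$ and $\int c^2\geq0$.

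Suppose that the integral classes orthogonal to $\omega$ are the multiples of a single class of positive square, and that $\int\omega^2$ is irrational. Then there is no affine Lagrangian and no solution of \eqref{eq:brane}, yet $\D(\Jcal_\omega)\neq0$. So the conjecture fails even without a $B$-field. Here one expects Lagrangians of higher genus to account for the missing objects, which is impossible in Theorem \ref{thm:counter}.
\end{example}

\subsection{Higher dimensions}
An \emph{affine brane} is an affine subtorus with a constant $2$-form defining a Lagrangian or coisotropic brane. Its generalized tangent space \cite{Gua}, transformed by the $B$-field, is a rational maximal isotropic subspace preserved by $\Jcal_{\omega+\ii B}$. So a torus with an affine brane is metabolic.

\begin{corollary}\label{cor:dense}
Let $n\geq2$. Among the invariant $B$-symplectic structures on $T^{2n}$, those which have no affine brane and satisfy $\D(\Jcal_{\omega+\ii B})\neq0$ are dense.
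\end{corollary}
\begin{proof}
Let $\Jcal_1$ be as in Theorem \ref{thm:counter}. If $(r,c,s)$ is one of its Hodge classes, then the imaginary part of the Hodge condition gives $c=0$ and the real part gives $s=-kr$. So $\Jcal_1$ has no non-zero Hodge class of square zero.

It follows that $\Jcal_1$ is not metabolic. Indeed, an invariant rational maximal isotropic subspace has a rational pure spinor which is an eigenvector of $\Jcal_1\in\mathfrak{so}(\VV)$. The eigenvalues of $\Jcal_1$ are $\pm\ii$ on odd spinors and $0,\pm2\ii$ on even ones. So this spinor would be a Hodge class of square zero.

Let $\Jcal_2$ be the GC structure of a complex torus $V_2/\Gamma_2$ of real dimension $2n-4$, and put $\Jcal=\Jcal_1\oplus\Jcal_2$. Then $\D(\Jcal)\neq0$ by the K\"unneth formula. If $\Jcal$ preserved a rational maximal isotropic subspace $\ell$, then the projection of $\ell\cap(\VV_1\oplus V_2)$ to $\VV_1$ would be such a subspace for $\Jcal_1$. So $\Jcal$ is not metabolic.

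By Proposition \ref{prop:rational}, both properties hold along the $O(2n,2n;\QQ)$-orbit of $\Jcal$. This orbit is dense in the space of all GC structures, because $O(2n,2n;\QQ)$ is dense in $O(2n,2n;\RR)$. The $B$-symplectic structures form an open subset of that space.
\end{proof}

\end{document}
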